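\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Scattering data on steplike periodic backgrounds]{Characterization of Full and Partial Scattering Data for Schr\"odinger Operators with Steplike Periodic Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
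We give necessary and sufficient conditions on the scattering data of a Schr\"odinger operator on the line whose potential tends to two different backgrounds. Each background is finite-gap or an arbitrary locally integrable periodic function, and the perturbation has a finite moment of any real order $s\ge1$. We also characterize the partial data that contain only one reflection coefficient. For $s<2$ our condition on the Marchenko kernel is nonlinear, and we show that this cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction}

This paper describes the scattering data of one-dimensional Schr\"odinger operators that behave like two different crystals at the two ends of the line.

Let $H_\pm=-\frac{d^2}{dx^2}+p_\pm(x)$, where each of the real potentials $p_\pm$ is either finite-gap, or locally integrable and periodic with period $\ell_\pm$. The periods need not be related, and all gaps may be open. For real $s\ge1$ let $\mathcal Q_s$ be the class of real $q\in L^1_{\rm loc}(\R)$ with
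\[
\pm\int_0^{\pm\infty}(1+|x|)^s\,|q(x)-p_\pm(x)|\,dx<\infty .
\]
We ask which data belong to an operator $H=-\frac{d^2}{dx^2}+q(x)$ with $q\in\mathcal Q_s$.

For $p_\pm=0$ and $s=1$ the answer is due to Marchenko \cite{M}. Two different constants were treated in \cite{CK} for $s=2$ and in \cite{EGLT} for all integers $s\ge1$, and a single periodic background by Firsova \cite{F}. The closest result is that of Boutet de Monvel, Egorova and Teschl \cite{BET}, who solved the problem for two finite-gap backgrounds and $s=2$. They mention the first moment and infinitely many gaps as possible extensions, and they leave the characterization of the partial (one-sided) data open. Grunert \cite{G} developed the direct theory, with $s=2$, for a class of infinite-gap backgrounds containing the smooth periodic ones. For Jacobi operators on finite-gap backgrounds, it was observed in \cite{EMT} that the usual kernel estimates lose a moment when $s=1$.

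We settle all three questions. Theorem~\ref{main} characterizes the full data for all the above backgrounds and all $s\ge1$. Theorem~\ref{partial} characterizes the partial data; it appears to be new even for finite-gap backgrounds and $s=2$. For $s\ge2$ our condition on the kernel of the Gel'fand--Levitan--Marchenko (GLM) equation is the linear one of \cite{BET}. For $s<2$ it contains $\lceil 1/(s-1)\rceil$ iterated kernels. Theorem~\ref{sharp} shows that the linear condition then fails on every nonconstant background, and that the number of iterated kernels is optimal. For $s<1$ the data need not determine the potential.

Two limitations should be stated. For $s=1$ our kernel condition contains the whole Neumann series, so it amounts to the moment condition for the solution of the GLM equation near infinity. Theorem~\ref{sharp} excludes linear conditions and truncations, but not every other reformulation. Also, as in Marchenko's theorem, the description of the right data includes a condition on the left kernel, which is computed explicitly from them.

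We keep the scheme of \cite{M,BET}, including the auxiliary function \eqref{X} that joins the two reconstructed potentials. The contour integrations used there are replaced by Parseval's identity, in the spirit of Gel'fand and Levitan, and by the Herglotz property of Green functions. This is what makes infinitely many interlacing gaps manageable.

Section~\ref{s2} concerns the backgrounds. Sections~\ref{s3} and~\ref{s4} derive the necessary conditions, and Section~\ref{s5} proves their sufficiency. Section~\ref{s6} treats the partial data and Section~\ref{s7} sharpness. The kernel estimates and the analysis at the band edges are in the appendices.

\section{The background operators}\label{s2}

Statements for the sign ``$-$'' follow from those for ``$+$'' by the reflection $x\mapsto-x$. Functions of $\la\in\R$ are boundary values from the upper half-plane $\C_+$. We put $k=\sqrt z$ with $\Im k\ge0$, and $W(f,g)=fg'-f'g$.

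Let $\si_\pm$ be the spectrum of $H_\pm$; the points of $\pa\si_\pm$ are its edges. Let $\psi_\pm(z,x)$ and $\breve\psi_\pm(z,x)$ be the Weyl solutions at $\pm\infty$ and $\mp\infty$, equal to $1$ at $x=0$, and let $g_\pm=\pm1/W(\psi_\pm,\breve\psi_\pm)$. We place the origin so that no Dirichlet eigenvalue of $H_\pm$ is an edge of $\si_\pm$, which excludes only countably many points. Moving the origin changes the scattering data by known factors, so this does not restrict the backgrounds.

The Herglotz function $g_\pm$ then has one simple zero in each bounded gap, and this zero is a simple pole of exactly one of $\psi_\pm$, $\breve\psi_\pm$. Fix a real entire function $\delta_\pm$ whose zeros are simple and are exactly the poles of $\psi_\pm$. Put $\tilde\psi_\pm=\delta_\pm\psi_\pm$ and $d\rho_\pm=\frac1{2\pi}|g_\pm|\,d\la$. Let $\Omega^\pm_\eps$ be the set of $z$ with $\dist(k,\pi\mathbb Z/\ell_\pm)\ge\eps$, or the whole plane in the finite-gap case. For the rest of this section we take the sign ``$+$'' and omit it. The following facts are standard \cite{BES,GH,M}.

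\begin{lemma}\label{bg}
\begin{enumerate}[\rm(i)]
\item $\tilde\psi(z,\cdot)$ is a nontrivial solution. It is holomorphic for $z\notin\si$, continuous in $z\in\ov{\C_+}$ and real for $z\in\R\setminus\inte\si$. Both $\tilde\psi$ and $\tilde\psi'$ are bounded on $[a,\infty)$, locally uniformly in $z$. On $\inte\si$ we have $\breve\psi=\ov\psi$ and $g\in\I(0,\infty)$. Continuation across $\inte\si$ interchanges $\psi,\breve\psi$ and changes the sign of $g$.
\item Near an edge $E$, the function $\sqrt{z-E}\,g$ is holomorphic and nonzero, and
\[
\psi=\E^{\I\kappa x}u(\kappa,x),\qquad\breve\psi=\E^{-\I\kappa x}u(-\kappa,x).
\]
Here $\kappa$, with $\Im\kappa\ge0$, is an odd local parameter in $\sqrt{z-E}$. The functions $u,u_x$ are holomorphic in $\kappa$, uniformly bounded and almost periodic in $x$.
\item As $z\to\infty$ in $\Omega_\eps$, we have $\psi\sim\E^{\I kx}$ and $\psi'\sim\I k\E^{\I kx}$ locally uniformly in $x$, and the same for $\breve\psi$ with $-k$. For all large $z\in\C_+$,
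\begin{equation}\label{sup}
\sup_{x\ge0}\,(|k\psi|+|\psi'|)\le C\,(|k|+|\psi'(z,0)|).
\end{equation}
In the periodic case the gaps have bounded lengths and lie at bounded distance from the points $(\pi n/\ell)^2$.
\item $\|f\|^2=2\int_\si|\int f\psi\,dx|^2d\rho$ for real $f\in L^1\cap L^2$.
\end{enumerate}
\end{lemma}

For periodic $p$ the supremum in \eqref{sup} is attained on the first period. The bound then follows from the usual transfer matrix estimate if $\Im k\le1$, and from the asymptotics otherwise.

Put $g(z,x)=g\,\psi(z,x)\breve\psi(z,x)$. For large $|z|$, uniformly in $x$,
\begin{equation}\label{gb}
|g(z,x)|^2\le \frac C{|z|}\Bigl(1+\frac1{\dist(z,\pa\si)}\Bigr).
\end{equation}
This is clear for finite-gap $p$, and in $\Omega_\eps$ it follows from (iii). Near a distant gap $[a,b]$ with Dirichlet eigenvalue $\mu(x)\in[a,b]$, apply the maximum principle to the holomorphic function $g(z,x)^2(z-a)(z-b)(z-\mu(x))^{-2}$.

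We use the notation $\alpha=\frac{x+y}2$, $\beta=\frac{y-x}2$ and $\Box=\pa_x^2-\pa_y^2=-\pa_\alpha\pa_\beta$. For an edge $E$ let $e_E=\psi(E,\cdot)$ and $c_E=-4\Res_Eg^2\neq0$. The following Riemann function is, up to a constant factor, the one used in \cite{BET}.

\begin{lemma}\label{riem}
We have $\sum_E|c_E|\sup e_E^4<\infty$. The function
\[
D(x,y,x',y')=\sum_{E\in\pa\si}c_E\,e_E(x)e_E(y)e_E(x')e_E(y')
\]
equals $1$ if $\alpha=\alpha'$ or $\beta=\beta'$, and it is a weak solution of
\begin{equation}\label{wave}
\Box U=(p(x)-p(y))U .
\end{equation}
It is continuously differentiable, and it is bounded together with its first derivatives.
\end{lemma}

\begin{proof}
By \eqref{gb}, $|c_E|e_E(x)^4=4|\Res_Eg(\cdot,x)^2|=O(1/E)$, which is summable. Each term solves \eqref{wave}, hence so does $D$. The function
\[
g^2\bigl(\psi(x)\psi(y)\breve\psi(x')\breve\psi(y')+\breve\psi(x)\breve\psi(y)\psi(x')\psi(y')\bigr)
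\]
is meromorphic in $\C$, with poles only at the edges and with sum of residues $-D/2$. If $\alpha=\alpha'$, it is asymptotic to $-1/(2z)$ on large circles in $\Omega_\eps$, so $D=1$. The case $\beta=\beta'$ follows by symmetry. Thus
\[
D=1+\int_{\alpha'}^\alpha\int_{\beta'}^\beta\bigl(p(a+b)-p(a-b)\bigr)D(a-b,a+b,x',y')\,db\,da .
\]
Together with the symmetry, this shows $D\in C^1$. The derivatives are bounded because $D$ is $2\ell$-periodic in each variable or, in the finite-gap case, a finite sum.
\end{proof}

\section{The direct problem}\label{s3}

Let $L^1_s$ be the set of real $\omega\in L^1_{\rm loc}(\R)$ with $\int_0^\infty(1+x)^s|\omega|\,dx<\infty$. For $0\le\omega\in L^1_s$ put $Q(x)=\int_x^\infty\omega$ and $Q_1(x)=\int_x^\infty Q$. Then $x^{s-1}Q$ is integrable at $+\infty$, $Q=o(x^{-s})$ and $Q_1=o(x^{1-s})$.

A real continuous function $U$ on $\{y\ge x\}$ belongs to the class $\mathcal K_s$ if it is absolutely continuous on horizontal and vertical segments and, for some such $\omega$ and every $a$,
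\begin{equation}\label{class}
|U|\le C_aQ(\alpha),\qquad |U_x|+|U_y|\le C_a(\omega+Q)(\alpha),\qquad y\ge x\ge a .
\end{equation}
The bound on a derivative is required almost everywhere on each such segment. For objects with index ``$-$'' we use the reflected classes.

If $q-p_+\in L^1_s$, Lemma~\ref{A1} gives $K_+\in\mathcal K_s$ such that the Jost solution
\begin{equation}\label{jost}
\phi_+(z,x)=\psi_+(z,x)+\int_x^\infty K_+(x,y)\psi_+(z,y)\,dy
\end{equation}
solves $-\phi''+q\phi=z\phi$. By \eqref{class},
\begin{equation}\label{close}
|\phi_+-\psi_+|+|\phi_+'-\psi_+'|\le C_a(Q+Q_1)(x)\sup_{y\ge x}|\psi_+(z,y)|,\qquad x\ge a .
\end{equation}
Put $\tilde\phi_\pm=\delta_\pm\phi_\pm$, and let $m_\pm(z,x)=\pm\phi_\pm'/\phi_\pm$. These are Herglotz functions.

\begin{lemma}\label{jl}
Let $q-p_+\in L^1_s$.
\begin{enumerate}[\rm(i)]
\item $\tilde\phi_+(z,\cdot)$ is nontrivial, holomorphic for $z\notin\si_+$, continuous in $z\in\ov{\C_+}$ and real for $z\in\R\setminus\inte\si_+$. On $\inte\si_+$ we have $W(\phi_+,\ov{\phi_+})=1/g_+$.
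\item $\arg\phi_+(z,0)$ is bounded in $\C_+$. As $z\to\infty$ in $\Omega_\eps^+$, $\phi_+(z,0)\to1$ and $\phi_+'(z,0)\sim\I k$. For each $x$, $\phi_+(\I\eta,x)\sim\E^{\I kx}$ as $\eta\to\infty$.
\item If $E\in\pa\si_+$ and $\phi_+(E,x)\ne0$, then, as $z\to E$ in $\ov{\C_+}$,
\[
m_+(z,x)-m_+(E,x)\sim-\frac1{2g_+(z)\phi_+(E,x)^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{jost}, \eqref{close} and the invertibility of the Volterra operator \eqref{jost} on $L^\infty(a,\infty)$. Part (iii) is proved in Appendix~\ref{sB}.

For (ii) omit the index and put $m_0=\psi'(z,0)$. Insert $\psi=(p\psi-\psi'')/z$ into \eqref{jost} and integrate by parts once. With \eqref{sup} and \eqref{close} this gives, for large $z$,
\begin{equation}\label{he}
|k|\,|\phi(z,0)-1|+|\phi'(z,0)-m_0|\le C(1+|m_0/k|).
\end{equation}
The asymptotics at $x=0$ follow, and those at other points follow by moving the origin. Consider
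\[
d(z)=\frac{\tilde\phi'+\I(k+1)\tilde\phi}{\tilde\psi'+\I(k+1)\tilde\psi}\bigg|_{x=0}
=\phi(z,0)\,\frac{m(z,0)+\I(k+1)}{m_0+\I(k+1)} .
\]
We have $\Im(u'\ov u)\ge0$ for $u=\tilde\phi,\tilde\psi$, and $\Re k\ge0$. Hence $d$ is continuous and has no zeros on $\ov{\C_+}$. For large $z$ we have $|m_0+\I(k+1)|\ge c(|k|+|m_0|)$: use $\Im m_0\ge0$ if $\Im k\le1$, and $m_0\sim\I k$ otherwise. So \eqref{he} gives $d\to1$ at infinity, and $\arg d$ is bounded. The last fraction is a quotient of Herglotz functions, so $\arg\phi(z,0)$ is bounded too.
\end{proof}

Now let $q\in\mathcal Q_s$. Put $\si=\si_+\cup\si_-$, $\si^{(2)}=\si_+\cap\si_-$, and
\[
W(z)=W(\phi_+,\phi_-),\qquad\tilde W=\delta_+\delta_-W .
\]
(This sign is opposite to that in \cite{BET}.) The transmission and reflection coefficients are defined by
\begin{equation}\label{scat}
T_\pm\phi_\mp=\ov{\phi_\pm}+R_\pm\phi_\pm\qquad\text{on }\si_\pm .
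\end{equation}
For the eigenvalues $\la_j\notin\si$ of $H$ put $(\gamma_j^\pm)^{-2}=\int_\R\tilde\phi_\pm(\la_j,x)^2dx$. The scattering data are
\[
\mathcal S=\{R_\pm,\ T_\pm;\ \la_j,\ \gamma_j^\pm\}.
\]
By a \emph{set of data} we mean any collection of this form. The functions are measurable and taken modulo null sets, $\gamma_j^\pm>0$, and $\{\la_j\}\subset\R\setminus\si$ is bounded below and has no finite accumulation point.

\begin{lemma}\label{prop}
The scattering data of $q\in\mathcal Q_s$ form a set of data with the following properties.
\begin{enumerate}[\bf I.]
\item $R_\pm=T_\pm/\ov{T_\pm}$ on $\si_\pm\setminus\si_\mp$. On $\si^{(2)}$,
\[
1-|R_\pm|^2=\frac{g_\pm}{g_\mp}|T_\pm|^2,\qquad \ov{R_+}T_++R_-\ov{T_+}=0 .
\]
\item $T_\pm=(g_\pm W)^{-1}$, where $W$ is holomorphic without zeros in $\C_+$, and:
\begin{enumerate}[\bf(a)]
\item $\tilde W$ extends holomorphically across $\R\setminus\si$ and is real there. Its zeros there are the $\la_j$, and $\tilde W'(\la_j)^2=(\gamma_j^+\gamma_j^-)^{-2}$.
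\item $\tilde W$ is continuous on $\ov{\C_+}$ and has no zeros in $\inte\si_+\cup\inte\si_-$. If $\tilde W(E)=0$ at an edge, then $\tilde W(z)\sim C\sqrt{z-E}$ with $C\ne0$.
\item $\arg W$ is bounded in $\C_+$, and $T_-(\I\eta)\to1$ as $\eta\to\infty$.
\end{enumerate}
\item If $E\in\pa\si_+\cap\pa\si_-$ and $\tilde W(E)\ne0$, then $R_+(\la)\to-1$ as $\la\to E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking Wronskians in \eqref{scat} gives $T_\pm=(g_\pm W)^{-1}$ and
\[
R_+=-W(\ov{\phi_+},\phi_-)/W,\qquad R_-=-W(\phi_+,\ov{\phi_-})/W .
\]
Together with Lemma~\ref{jl}(i) these yield \textbf{I} and \textbf{III}. The Green function of $H$ is $\tilde\phi_-(x)\tilde\phi_+(y)/\tilde W$ for $x\le y$. At $\la_j$ it has a simple pole, whose residue for $x=y$ is $-(\gamma_j^\pm\tilde\phi_\pm(x))^2$ for either sign. Multiplying these two expressions gives \textbf{II(a)}. Next,
\[
W=-\phi_+\phi_-(m_++m_-),
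\]
and at $x=0$ this gives \textbf{II(c)} by Lemma~\ref{jl}(ii).

For $E\in\si$ choose $x$ with $\tilde\phi_\pm(E,x)\neq0$. Since $\Im m_\pm>0$ on $\inte\si_\pm$, there are no zeros of $\tilde W$ in these sets. At the remaining points,
\[
m_\pm(z)=m_\pm(E)+(c_\pm+o(1))\sqrt{z-E}
\]
with $m_\pm(E)$ real. Here $c_\pm\ne0$ if $E\in\pa\si_\pm$, by Lemma~\ref{jl}(iii), and $c_\pm=0$ otherwise. The Herglotz property puts both $c_\pm$ in the closed first quadrant, so $c_++c_-\ne0$. This proves \textbf{II(b)} and shows that the $\la_j$ have no finite accumulation point. Finally, $H$ is bounded below because $q$ is uniformly locally integrable.
\end{proof}

\section{The GLM equation and the necessary conditions}\label{s4}

With infinitely many gaps it is convenient to define the GLM kernel by its quadratic form. For data satisfying \textbf{I}, put
\begin{align*}
\mathcal B_\pm[u]={}&2\int_{\si_\pm}\bigl(|u|^2+\Re(R_\pm u^2)\bigr)d\rho_\pm
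+\int_{\si_\mp\setminus\si_\pm}|T_\mp|^2u^2\,d\rho_\mp\\
&+\sum_j(\gamma_j^\pm)^2(\delta_\pm u)(\la_j)^2 ,
\end{align*}
where $u$ is real off $\si_\pm$. All three integrands are nonnegative. For a symmetric kernel $F_+$ define the iterated kernels
\[
F_+^{[n]}(x)=\int_{[x,\infty)^{n-1}}F_+(x,t_1)F_+(t_1,t_2)\cdots F_+(t_{n-1},x)\,dt,\qquad F_+^{[1]}(x)=F_+(x,x),
\]
and define $F_-^{[n]}$ by reflection. Put $N(s)=\lceil1/(s-1)\rceil$ and $N(1)=\infty$. Our last condition is the following.

\medskip\noindent
\textbf{IV$_s$.} {\it There are real symmetric continuous functions $F_\pm$ on $\R^2$ such that
\begin{equation}\label{form}
\mathcal B_\pm\Bigl[\int f\psi_\pm\,dx\Bigr]=\|f\|^2+\iint F_\pm(x,y)f(x)f(y)\,dx\,dy
\end{equation}
for all real compactly supported $f\in L^2$, and}
\begin{enumerate}[\bf(a)]
\item $F_\pm\in\mathcal K_s$;
\item $\displaystyle|x|^s\,\frac d{dx}\sum_{n=1}^{N(s)}(-1)^nF_\pm^{[n]}(x)$ {\it is integrable near $\pm\infty$.}
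\end{enumerate}
\medskip

By Lemma~\ref{bg}(iv), identity \eqref{form} is the weak form of the formula for $F_\pm$ in \cite[(4.2)]{BET}. For $s\ge2$, part (b) involves only $\frac d{dx}F_\pm(x,x)$. For $s=1$ the series converges near $\pm\infty$ by Lemma~\ref{A4}.

We shall use the following observation. If $\mathcal B_+[\int fu\,dx]$ equals a bounded form on $L^2(a,\infty)$ for compactly supported $f$, where $u=\psi_+$ or $\phi_+$, then equality holds on $L^1\cap L^2(a,\infty)$. Indeed, the transforms of the truncations of $f$ converge pointwise and are Cauchy for $\mathcal B_+$, so Fatou's lemma applies.

Let $\Pi_+(\cdot;x,y)$ be the measure with atoms $(\gamma_j^+)^2\tilde\phi_+(x)\tilde\phi_+(y)$ at the $\la_j$ and with
\begin{equation}\label{Pi}
d\Pi_+=\begin{cases}
2\Re\bigl[(\ov{\phi_+(x)}+R_+\phi_+(x))\phi_+(y)\bigr]d\rho_+&\text{on }\si_+,\\[1mm]
\phi_+(x)\phi_+(y)|T_-|^2d\rho_-=\dfrac{\delta_-^2\tilde\phi_+(x)\tilde\phi_+(y)}{2\pi|g_-||\tilde W|^2}\,d\la&\text{on }\si_-\setminus\si_+ .
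\end{cases}
\end{equation}
Integration against $f(x)f(y)$ gives the measure whose total mass is $\mathcal B_+[\int f\phi_+]$. On $\si_-\setminus\si_+$, condition \textbf{I} and $T_-=(g_-W)^{-1}$ imply that
\begin{equation}\label{one}
\theta_+:=\frac{\ov{\phi_-}+R_-\phi_-}{T_-}=\frac{2\Re(T_-\phi_-)}{|T_-|^2}\in\R,\qquad
\Im\frac{\phi_-}W=\frac12|g_-||T_-|^2\theta_+ .
\end{equation}

\begin{theorem}[necessary conditions]\label{nec}
The data of every $q\in\mathcal Q_s$ satisfy \emph{\textbf{I--III}} and \emph{\textbf{IV}}$_s$. The GLM equation
\begin{equation}\label{GLM}
K_+(x,y)+F_+(x,y)+\int_x^\infty K_+(x,t)F_+(t,y)\,dt=0,\qquad y\ge x,
\end{equation}
and its reflected counterpart hold.
\end{theorem}

\begin{proof}
By \textbf{II}, the Green function is continuous up to $\R$ except at the $\la_j$ and at the edges, where it is $O(|z-E|^{-1/2})$. Apply Stone's formula, using \eqref{scat} on $\si_+$, and \eqref{one} with $\theta_+=\phi_+$ on $\si_-\setminus\si_+$. It shows that $\Pi_+$ is the spectral kernel of $H$. Hence $\mathcal B_+[\int h\phi_+]=\|h\|^2$ for real $h\in L^1\cap L^2(a,\infty)$.

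Let $F_+\in\mathcal K_s$ be the solution of \eqref{GLM} from Lemma~\ref{A2}. For $f$ supported in $[a,\infty)$, take $h=(1+\mathcal K^*)^{-1}f$, where $\mathcal K$ has kernel $K_+$. Then $\int h\phi_+=\int f\psi_+$, and \eqref{fact} gives \eqref{form}. Part (b) follows from Lemma~\ref{A4}, since $q-p_+=-2\frac d{dx}K_+(x,x)$.
\end{proof}

\section{The inverse problem}\label{s5}

For use in Section~\ref{s6} we prove sufficiency under weaker assumptions. Let $\mathcal H_E$ be the algebra of functions $V$, holomorphic in $\C_+$, such that for each $r<\infty$ there is an open interval $I\ni E$ with
\[
\sup_{0<\eta<1}\int_I|V(\la+\I\eta)|^r\,d\la<\infty .
\]
Such functions have boundary values in every $L^r$ near $E$. For each $\eps>0$ they are $O((\Im z)^{-\eps})$ near $E$. Conditions \textbf{II(b),(c)} and \textbf{III} may be replaced by the following two.

\medskip\noindent
\textbf{(b$'$)} For each $E\in\si$ there is $\nu_E\in\{0,\frac12\}$, equal to $0$ on $\inte\si_+\cup\inte\si_-$, such that $V=(z-E)^{-\nu_E}\tilde W$ and $1/V$ belong to $\mathcal H_E$. If $E\in\pa\si_+\cap\pa\si_-$ and $\nu_E=0$, then $\tilde W(E+\I\eta)=O(1)$ as $\eta\to0$, and $R_+(\la)\to-1$ as $\la\to E$.

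\smallskip\noindent
\textbf{(c$'$)} $T_-(\I\eta)\to1$ as $\eta\to\infty$, and $\liminf_{r\to\infty}r^{-1}\int_0^\pi\bigl|\log|T_-(r\E^{\I t})|\bigr|\,dt=0$.
\medskip

These are indeed weaker. A function with bounded argument is a constant times a power of a Herglotz function, and every Herglotz function $f\not\equiv0$ satisfies
\begin{equation}\label{herg}
|f(z)|^{\pm1}\le C(1+|z|^2)/\Im z .
\end{equation}
In the next lemma we assume \textbf{I}, \textbf{II} with (b$'$), (c$'$), and \textbf{IV}$_s$.

\begin{lemma}\label{half}
Equation \eqref{GLM} has a unique solution $K_+\in\mathcal K_s$. The potential
\begin{equation}\label{rec}
q_+(x)=p_+(x)-2\frac d{dx}K_+(x,x),\qquad x\in\R,
\end{equation}
satisfies $q_+-p_+\in L^1_s$ and has the Jost solution \eqref{jost}. The minimal operator with potential $q_+$ on $\R$ has a self-adjoint closure $\tilde H_+$, whose spectral kernel is $\Pi_+$.
\end{lemma}

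\begin{proof}
Let $f,h$ be compactly supported and in the domain of $H_+$. Since $\int(H_+f)\psi_+=\la\int f\psi_+$, polarization of \eqref{form} gives
\[
\iint F_+\,\bigl((H_+f)\otimes h-f\otimes H_+h\bigr)=0 .
\]
This extends to $f,h\in C_c^\infty$. Indeed, approximate $-f''+p_+f$ in $L^1$ by bounded functions with fixed support that are orthogonal to the solutions of $H_+u=0$, and solve. So $F_+$ is a weak solution of \eqref{wave}.

Suppose that a real $f\in L^1(a,\infty)$ satisfies $f+\int_a^\infty F_+(t,\cdot)f(t)\,dt=0$ on $(a,\infty)$. Then $f$ is bounded, and $\hat f=\int_a^\infty f\psi_+$ has $\mathcal B_+[\hat f]=0$. The set $\si^{(2)}$ contains an interval, and $|R_+|<1$ there, so $\hat f$ vanishes on that interval. As $\hat f$ is holomorphic in $\C_+$, it vanishes identically, and $f=0$ by Lemma~\ref{bg}(iv). Lemmas~\ref{A1}, \ref{A3} and \ref{A4} now give the first two assertions.

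By \eqref{fact} and \eqref{form}, the map $\Phi h=\int h\phi_+$ satisfies $\mathcal B_+[\Phi h]=\|h\|^2$ for real compactly supported $h$. It takes the minimal operator to multiplication by $\la$. Since $\si\cup\{\la_j\}$ is bounded below, so is the minimal operator. A semibounded minimal Schr\"odinger operator on $\R$ with $L^1_{\rm loc}$ potential is essentially self-adjoint \cite{CG}. Thus the isometry $\Phi$ takes $(\tilde H_+-z)^{-1}$ to multiplication by $(\la-z)^{-1}$ for large negative $z$. This identifies the spectral measure of every such $h$.
\end{proof}

The same construction on the left gives $q_-$, $\phi_-$, $\tilde H_-$ and $\Pi_-$.

\begin{theorem}[characterization of the scattering data]\label{main}
Let each of $p_\pm$ be finite-gap, or periodic and locally integrable, and let $s\ge1$. A set of data is the scattering data of some $q\in\mathcal Q_s$ if and only if it satisfies \emph{\textbf{I--III}} and \emph{\textbf{IV}}$_s$. The potential is unique and is given by \eqref{rec}. The same is true with \emph{\textbf{(b$'$)}} and \emph{\textbf{(c$'$)}} in place of \emph{\textbf{II(b),(c)}} and \emph{\textbf{III}}.
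\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{nec}, and uniqueness follows from Lemma~\ref{half}. For sufficiency assume (b$'$) and (c$'$). Write the Green functions of $\tilde H_\pm$, for $x\le y$, as
\[
G_+(z;x,y)=u_-(z,x)\phi_+(z,y),\qquad G_-(z;x,y)=\phi_-(z,x)u_+(z,y).
\]
Thus $u_\mp$ solves the equation with potential $q_\pm$. Put $\tilde u_\mp=u_\mp/\delta_\pm$. By Lemma~\ref{half} and Weyl--Titchmarsh theory \cite[Ch.~9]{T}, for every bounded open interval $I$,
\begin{equation}\label{loc}
\tilde u_-(z,x)\tilde\phi_+(z,y)=\int_I\frac{d\Pi_+(\la;x,y)}{\la-z}+A(z),
\end{equation}
where $A$ is holomorphic and real on $I$. Near any real point we can choose $y\ge x$ with $\tilde\phi_+(z,y)\neq0$. So \eqref{loc} controls $\tilde u_-$, and $\tilde u_+$ is controlled in the same way.

Compare imaginary parts in \eqref{loc}. On $\inte\si_+$ the values $\phi_+(\la,y)$, $y\ge x$, span $\C$ over $\R$. Hence, almost everywhere,
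\begin{equation}\label{bv}
u_\mp=g_\pm(\ov{\phi_\pm}+R_\pm\phi_\pm)\ \text{ on }\si_\pm,\qquad
\Im u_\mp=\tfrac12|g_\mp||T_\mp|^2\phi_\pm\ \text{ on }\si_\mp\setminus\si_\pm ,
\end{equation}
and $u_\pm$ are real off $\si$. Put $\theta_\pm=Wu_\pm$, which agrees with \eqref{one}. For fixed $x$ put
\begin{equation}\label{X}
X(z)=\frac{\phi_+\phi_--\theta_+\theta_-}W=\frac{\tilde\phi_+\tilde\phi_-}{\tilde W}-\tilde W\tilde u_+\tilde u_- .
\end{equation}
We show in three steps that $X\equiv0$.

\emph{Step 1: $X$ is real almost everywhere on $\R$.} This is clear off $\si$. On $\si_-\setminus\si_+$ the functions $\phi_+,\theta_+$ are real, so \eqref{one} and \eqref{bv} give
\[
\Im X=\phi_+\Im(\phi_-/W)-\theta_+\Im u_-=0 .
\]
The set $\si_+\setminus\si_-$ is symmetric. On $\si^{(2)}$, condition \textbf{I} turns $T_-\theta_+=\ov{\phi_-}+R_-\phi_-$ into $T_+\phi_-=\ov{\theta_+}+R_+\theta_+$. Therefore, on $\si^{(2)}$,
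\begin{equation}\label{two}
X=g_+(\phi_+\ov{\theta_+}-\ov{\phi_+}\theta_+)\in\R,\qquad
W(\theta_+,\ov{\theta_+})=\frac{1-|R_-|^2}{g_-|T_-|^2}=\frac1{g_+} .
\end{equation}

\emph{Step 2: $X$ extends to an entire function.} Let $E\in\R$ be neither an edge nor one of the $\la_j$. By \eqref{Pi} and (b$'$), the densities of $\Pi_\pm$ lie in every $L^r$ near $E$. By the M.~Riesz theorem, $\tilde u_\pm\in\mathcal H_E$, so $X\in\mathcal H_E$. Step 1 and the reflection principle extend $X$ across $\R$ near $E$.

At $\la_j$, formula \eqref{loc} gives $\tilde u_\mp=(\gamma_j^\pm)^2\tilde\phi_\pm/(\la_j-z)+O(1)$. The residue of $X$ is therefore
\[
\tilde\phi_+\tilde\phi_-\bigl(\tilde W'(\la_j)^{-1}-\tilde W'(\la_j)(\gamma_j^+\gamma_j^-)^2\bigr)=0 .
\]

Let $E$ be an edge. Near $E$ we have $|X|\le C|\Im z|^{-n}$ for some $n$. The mean value inequality for $\log|X|$ then shows that $E$ is at worst a pole. It suffices to prove $X(E+\I\eta)=o(1/\eta)$ as $\eta\to0$. Let $\eps>0$ be small. Then $\tilde W^{\pm1}=O(\eta^{\pm\nu_E-\eps})$, which settles the first term of \eqref{X}.

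In \eqref{loc}, the part of $\Pi_+$ on $\si_+$ contributes $O(\eta^{-1/2})$. It contributes only $O(\eta^{-\eps})$ if $E\notin\pa\si_+$. If $E\in\pa\si_+$ and $R_+\to-1$, it contributes $o(\eta^{-1/2})$, because $\phi_+(E,x)$ is real. The part on $\si_-\setminus\si_+$ has density $O(|\la-E|^{-\nu_E}|V|^{-2})$; here we use that $\nu_E=\frac12$ forces $E\notin\inte\si_-$. By H\"older's inequality it contributes $O(\eta^{-\nu_E-\eps})$. The corresponding bounds hold for $\tilde u_+$.

Hence $\tilde W\tilde u_+\tilde u_-=O(\eta^{-1/2-3\eps})$, unless $E$ is a common edge with $\nu_E=0$. In that case (b$'$) gives the bound $O(1)\,O(\eta^{-1/2})\,o(\eta^{-1/2})$.

\emph{Step 3: growth.} The Weyl solutions $\phi_\pm$ and $u_\mp$ are determined by their values and logarithmic derivatives at $0$. The latter are Herglotz functions up to sign, and $u_\mp(z,0)=G_\pm(z;0,0)/\phi_\pm(z,0)$. A fundamental system at the point $x$ is $O(\E^{C|k|})$. So Lemma~\ref{jl}(ii), \eqref{herg} and (c$'$) give
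\[
\liminf_{r\to\infty}r^{-1}\int_0^{2\pi}\log^+|X(r\E^{\I t})|\,dt=0 .
\]
By subharmonicity, $\log\max_{|z|=r}|X|\le o(r)$ along a sequence of radii.

Next, $X=Y-G_+(z;x,x)G_-(z;x,x)/Y$ with $Y=g_-T_-\phi_+\phi_-$. Along the positive imaginary axis $Y\sim\I/(2k)$, and every diagonal Green function has the same asymptotics \cite[Ch.~9]{T}. So $X\to0$ along the imaginary axis. The Phragm\'en--Lindel\"of theorem in the left and right half-planes, followed by Liouville's theorem, gives $X\equiv0$.

Now \eqref{two} shows that $\theta_+(\la,x)=t(x)\phi_+(\la,x)$ with real $t$, for almost every $\la\in\si^{(2)}$. Comparison of Wronskians gives $t^2=1$. Thus $\phi_+(\la,\cdot)$, which has no zeros, solves the equations with both potentials. Consequently $q_+=q_-=:q\in\mathcal Q_s$.

Let $W_q=W(\phi_+,\phi_-)$. Then $u_\pm=\phi_\pm/W_q$, so $X=0$ gives $W^2=W_q^2$. The asymptotics at $\I\infty$ give $W=W_q$. Finally, \eqref{bv} becomes \eqref{scat}, and the atoms of $\Pi_\pm$ identify the eigenvalues and the norming constants.
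\end{proof}

\begin{remark}\label{diag}
For $s\ge2$, parts (a) and (b) of \textbf{IV}$_s$ may be replaced by the following: $F_\pm\to0$ as $x,y\to\pm\infty$, and $F_\pm(x,x)$ is locally absolutely continuous with derivative in $L^1_s$. To see this, note that
\[
F^0(x,y)=-\int_\alpha^\infty D(x,y,t,t)\,\tfrac d{dt}F_+(t,t)\,dt
\]
lies in $\mathcal K_s$ and solves \eqref{wave}. So $U=F_+-F^0$ solves \eqref{wave} and vanishes for $\beta=0$. In the coordinates $\alpha,\beta$, Riemann's formula reads
\[
U(\alpha,\beta)=U(A,\beta)-\int_0^\beta \pa_{\beta'}D(\alpha,\beta;A,\beta')\,U(A,\beta')\,d\beta' .
\]
Letting $A\to\infty$ gives $U=0$.
\end{remark}

\section{The partial scattering data}\label{s6}

Following \cite{BET}, the right data are
\[
\mathcal S_+=\{R_+\text{ on }\si_+;\ \ \tau=|T_-|\text{ on }\si_-\setminus\si_+;\ \ \la_j,\ \gamma_j^+\}.
\]
We recover $T_-$ by a formula of Keldysh--Sedov type. For finite-gap backgrounds, reconstruction formulas for the transmission coefficient were given in \cite{MT} and, for steplike Jacobi operators, in \cite{ET}. The point here is to find conditions that are also sufficient.

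Given a collection $\mathcal S_+$ of this form, extend $\tau\geq0$ to $\si^{(2)}$ by $\tau^2=(1-|R_+|^2)g_+/g_-$. We impose the following conditions.

\medskip\noindent
\textbf{A.} $|R_+|<1$ almost everywhere on $\si^{(2)}$. On $\si_+\setminus\si_-$, the function $R_+$ is unimodular and extends continuously to the closure, with values $\pm1$ on $\pa\si_+\setminus\si_-$.

\smallskip\noindent
\textbf{B.} For each $E\in\si_-$ there is $\nu_E\in\{0,\frac12\}$, equal to $0$ on $\inte\si_+\cup\inte\si_-$, such that
\[
|\delta_+\delta_-|/(|g_-|\tau)\asymp|\la-E|^{\nu_E}\qquad\text{almost everywhere on $\si_-$ near $E$.}
\]
At each common edge with $\nu_E=0$ we have $R_+\to-1$.
\medskip

For $E\notin\si_-$, put $\nu_E=1$ if $E$ is one of the $\la_j$. Put $\nu_E=\frac12$ if $E\in\pa\si_+$ and $R_+(E)=1$, and $\nu_E=0$ otherwise. For every real $E$ let $n_E\in\frac12\mathbb Z$ be the order of $g_-(z)(z-E)^{\nu_E}/(\delta_+\delta_-)$ at $E$.

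A \emph{phase} is a real piecewise continuous function $\xi$ on $\R\setminus\si_-$ that vanishes near $-\infty$ and satisfies
\[
\xi(E+0)-\xi(E-0)=n_E,\qquad
\E^{2\pi\I\xi}=\begin{cases}-R_+&\text{on }\inte\si_+,\\ 1&\text{off }\si_+ .\end{cases}
\]
By \textbf{A}, a phase exists. It is unique up to an integer in each bounded gap of $\si_-$. Put $h=\pi^{-1}|g_-|\log\tau$ on $\si_-$ and $h=g_-\xi$ elsewhere.

\medskip\noindent
\textbf{C.} The phase can be chosen so that $\int_{-r}^r|h|\,d\la=o(\sqrt r)$ as $r\to\infty$, and
\begin{equation}\label{abel}
\int_\R\frac{h(\la)}{\la-\mu}\,d\la=0\qquad\text{for every zero $\mu$ of }g_- .
\end{equation}
\medskip

Then define
\begin{equation}\label{KS}
T_-=\E^{L},\qquad L(z)=\frac1{g_-(z)}\int_\R\frac{h(\la)}{\la-z}\,d\la,\qquad z\in\C_+ .
\end{equation}
Put $W=(g_-T_-)^{-1}$, and let $T_+$, $R_-$, $\gamma_j^-$ be given by the formulas in \textbf{I} and \textbf{II}. The proof below shows that these are well defined. We call the result the \emph{completion} of $\mathcal S_+$.

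\begin{theorem}[characterization of the partial data]\label{partial}
Let $p_\pm$ and $s$ be as in Theorem~\ref{main}. The collection $\mathcal S_+$ is the right scattering data of some $q\in\mathcal Q_s$ if and only if it satisfies \emph{\textbf{A--C}} and its completion satisfies \emph{\textbf{IV}}$_s$. The phase in \emph{\textbf{C}} and the potential are unique.
\end{theorem}

\begin{proof}
\emph{Necessity.} We have $|\tilde W|=|\delta_+\delta_-|/(|g_-|\tau)$ on $\si_-$. On $\si_+\setminus\si_-$ we have $R_+=-\ov{\tilde W}/\tilde W=-T_-/\ov{T_-}$. So \textbf{A} and \textbf{B} follow from Lemma~\ref{prop}, with $\nu_E$ the order of $\tilde W$ at $E$.

Let $L=\log T_-$ with $L(\I\infty)=0$. Its imaginary part is bounded. For small $\eps$, Lemma~\ref{jl}(ii) gives $L\to0$ as $z\to\infty$ in $\Omega_\eps^+\cap\Omega_\eps^-\cap\ov{\C_+}$, a set that is connected at infinity. At each real $E$ the function $(z-E)^{n_E}T_-$ is continuous and nonzero. Hence $\xi=\Im L/\pi$ is a phase, and $h=\Im(g_-L)/\pi$.

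Apply the M.~Riesz theorem in the half-disc $|k-k_0|<2$, $\Im k>0$. It shows that $\int_{k_0}^{k_0+1}|L(k^2)|^6dk$ is bounded for large $k_0$. Since $L\to0$ outside a subset of measure $O(\eps)$, we get $\int_{k_0}^{k_0+1}|L(k^2)|^3dk\to0$. By \eqref{gb}, $\int_{k_0}^{k_0+1}|kg_-|^{3/2}dk$ is bounded. H\"older's inequality, together with $g_-L=o(|\la|^{-1/2})$ at $-\infty$, gives
\[
\int_{-r}^r|g_-L|\,d\la=o(\sqrt r).
\]
Now $g_-L$ belongs to the Smirnov class, because $g_-$ and $L+\I C$ are Herglotz functions. So $g_-L/(z+\I)\in H^1(\C_+)$, see \cite[Ch.~II]{Ga}, and Cauchy's formula yields \eqref{KS}. Letting $z=\mu+\I\eta\to\mu$ gives \eqref{abel}. The completion is therefore $\mathcal S$, and Theorem~\ref{nec} applies.

\emph{Sufficiency.} By Theorem~\ref{main} it is enough to derive \textbf{I}, \textbf{II(a)}, (b$'$) and (c$'$) from \textbf{A--C}. The boundary values of \eqref{KS} satisfy $|T_-|=\tau$ on $\si_-$ and $\arg T_-=\pi\xi$ elsewhere. This gives \textbf{I}, and shows that $\tilde W$ is real almost everywhere off $\si$.

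Condition \textbf{C} implies $\sqrt\varrho\int|h|(\varrho+|\la|)^{-1}d\la\to0$ as $\varrho\to\infty$, so $L(\I\eta)\to0$. For small $\eps$, at least half of the radii $r\in[\varrho,2\varrho]$ give circles in $\Omega_\eps^-$, on which $|1/g_-|\le C\sqrt\varrho$. The mean of $|\la-z|^{-1}$ over the annulus $\varrho<|z|<2\varrho$ is at most $C/(\varrho+|\la|)$. Therefore
\begin{equation}\label{mean}
\liminf_{r\to\infty}\int_0^\pi|L(r\E^{\I t})|\,dt=0,
\end{equation}
and (c$'$) holds.

Fix $E\in\R$ and put $\Lambda=L+n_E\log(z-E)-\I c$ with $c$ real. Then $V=(z-E)^{-\nu_E}\tilde W$ equals $\E^{-\Lambda}$ times a function that is holomorphic and nonzero at $E$. By \textbf{B}, $a=\Re\Lambda$ is bounded on $\si_-$ near $E$. By the definition of the phase, we can choose $c$ so that $b=\Im\Lambda\to0$ as $\la\to E$ off $\si_-$. For a small interval $I\ni E$, formula \eqref{KS} gives
\begin{equation}\label{local}
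g_-(z)\Lambda(z)=\frac1\pi\int_{I\cap\si_-}\frac{|g_-|\,a\,d\la}{\la-z}
+\frac1\pi\int_{I\setminus\si_-}\frac{g_-b\,d\la}{\la-z}+A(z),
\end{equation}
with $A$ holomorphic at $E$. Here we used that $g_-(\Lambda-L)$ is locally in $H^1$.

If $E\notin\pa\si_-$, then $g_-$ continues holomorphically to $E$. Replacing $g_-(\la)$ by $g_-(z)$ in \eqref{local} changes only $A$. Near $E$ we obtain
\[
\Lambda=\frac1{\pi\I}\int_I\frac{a\,d\la}{\la-z}+O(1)\qquad\text{or}\qquad
\Lambda=\frac1\pi\int_I\frac{b\,d\la}{\la-z}+O(1),
\]
according as $E\in\si_-$ or not. When $g_-(E)=0$, we use that the modified $A$ vanishes at $E$, by \eqref{abel}.

If $E\in\pa\si_-$, say with the band on the right, put $\zeta=\sqrt{z-E}$ and $I=(E-d^2,E+d^2)$. The same argument with the holomorphic function $\zeta g_-$ gives
\[
\Lambda=\frac1{\pi\I}\int_{-d}^d\frac{a(E+t^2)}{t-\zeta}\,dt+\frac1\pi\int_{-d}^d\frac{b(E-t^2)}{t-\I\zeta}\,dt+O(1).
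\]
Both integrals are bounded on the ray $z=E+\I\eta$, because their densities are even. Hence $V(E+\I\eta)=O(1)$.

In every case, $\Lambda=\Lambda_1+\Lambda_2$ near $E$, where $\Re\Lambda_1$ is bounded and $\Lambda_2$ is holomorphic in $\C_+$ with $|\Im\Lambda_2|\le\sup_I|b|$. Given $r$, shrink $I$ until $r\sup_I|b|\le\pi/3$. Then $|\E^{\pm r\Lambda_2}|\le2\Re\E^{\pm r\Lambda_2}$. The right side is a positive harmonic function, so its integrals over $I+\I\eta$ are bounded. Thus $V^{\pm1}\in\mathcal H_E$, which proves (b$'$). For $E\notin\si$, both $V$ and $1/V$ extend holomorphically by reflection, which proves \textbf{II(a)}.

\emph{Uniqueness.} The potential is determined by $F_+$. Let $L$ be the difference of the functions \eqref{KS} for two phases satisfying \textbf{C}. Formula \eqref{local} holds for it with $a=b=0$. So $\Re L$, extended evenly to $\C$, is continuous, harmonic off $\si_-$ and zero on $\si_-$. Then $|\Re L|$ is subharmonic in $\C$, and \eqref{mean} forces it to vanish. Hence $L=0$, and the phases agree.
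\end{proof}

\section{Sharpness of the conditions}\label{s7}

Put $\Sigma_N=\sum_{n=1}^N(-1)^nF_+^{[n]}$.

\begin{theorem}\label{sharp}
Let $1\le s<2$, and let $p_+$ be nonconstant.
\begin{enumerate}[\rm(i)]
\item There is $q\in\mathcal Q_s$ with $\frac d{dx}F_+(x,x)\notin L^1_s$. Moreover, no multiple $tF_+$ with $t\ne0,1$ is the kernel of a potential in $\mathcal Q_s$.
\item If $s>1$, there are data that satisfy \emph{\textbf{I--III}}, \emph{\textbf{IV}}$_s$\emph{\textbf{(a)}} and $\frac d{dx}F_\pm(x,x)\in L^1_s$, but belong to no $q\in\mathcal Q_s$.
\item If $\si_+$ has exactly one bounded gap, then for every $1\le N<N(s)$ there is $q\in\mathcal Q_s$ with $\Sigma_N'\notin L^1_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\langle\cdot\rangle$ denote the mean value. Rescale $e_E$ and $c_E$ so that $\langle e_E^2\rangle=1$ and $D$ is unchanged. For $E\ne E'$ we have $\langle e_Ee_{E'}\rangle=0$, since $W(e_E,e_{E'})$ is bounded.

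Let $N<N(s)$, $n=N+1$ and $\vartheta=1+s/n$; then $\vartheta>s$. For real almost periodic $w$, put $v=w(x)x^{-1-\vartheta}$ for $x\geq1$ and $v=0$ otherwise. Take $q=p_++v$ on $\R_+$ and $q=p_-$ on $\R_-$. By \eqref{inteq} and \eqref{GLM}, for $y\ge x\to\infty$,
\begin{align}
F_+(x,y)&=-\frac12\int_\alpha^\infty D(x,y,t,t)v(t)\,dt+O(\alpha^{-\vartheta}x^{1-\vartheta})\label{lin}\\
&=-\frac{\alpha^{-\vartheta}}{2\vartheta}\Bigl(\sum_Ec_E\langle we_E^2\rangle e_E(x)e_E(y)+o(1)\Bigr).\notag
\end{align}
In $F_+^{[n]}$ substitute $t_i=xt_i'$. The products $e_Ee_{E'}(xt_i')$ converge weakly to their means, and the series converges absolutely and uniformly. Hence
\[
F_+^{[n]}(x)=x^{-1-s}\bigl(I_nA_n(x)+o(1)\bigr),\qquad A_n=\sum_Ec_E^n\langle we_E^2\rangle^ne_E^2,
\]
with a constant $I_n\ne0$. By Lemma~\ref{A4}, the later terms of the series add up to $o(x^{-1-s})$.

Suppose that the almost periodic function $A_n$ is nonconstant. Then, for a suitable fixed $l$, the variation of $K_+(x,x)-\Sigma_N(x)$ over $[x,x+l]$ is at least $cx^{-1-s}$. So its derivative is not in $L^1_s$, and therefore $\Sigma_N'\notin L^1_s$.

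(i) Take $n=2$, and suppose that $A_2$ is constant for all $w$. By polarization, so is $\sum c_E^2\langle we_E^2\rangle e_E^2$. Take $w=e_{E_0}^2-1$ with $E_0=\min\si_+$; this is nonzero because $p_+$ is nonconstant. Multiplying by $w$ and averaging gives $\sum c_E^2\langle we_E^2\rangle^2=0$. This contradicts $\langle we_{E_0}^2\rangle=\langle w^2\rangle>0$, and the first assertion follows. For the second, the solution $K^t$ of the GLM equation with kernel $tF_+$ satisfies
\[
K^t(x,x)-tK_+(x,x)=(t^2-t)F_+^{[2]}(x)+o(x^{-1-s}),
\]
and the same variation argument applies.

(ii) Take $w$ with nonconstant $A_2$, and let $F$ be the first term on the right of \eqref{lin}. It lies in $\mathcal K_s$, solves \eqref{wave}, and has $\frac d{dx}F(x,x)=v/2$. For large $a$, Lemma~\ref{A3} gives a potential $p_++v_1$ on $[a,\infty)$. By the above, $v_1\notin L^1_s$. By \eqref{der}, $v_1=O(x^{-1-s})$.

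Extend this potential by $p_-$ to $x<a$. The result lies in $\mathcal Q_1\setminus\mathcal Q_s$, so its data satisfy \textbf{I--III} and belong to no potential in $\mathcal Q_s$. Its left kernel satisfies the stated conditions by Lemmas~\ref{A1} and~\ref{A2}, because the perturbation vanishes near $-\infty$. Its right kernel equals $F$ for $x,y\ge a$. By Riemann's formula in Remark~\ref{diag}, equality extends to $x+y\ge2a$, so this kernel satisfies them too.

(iii) Here $e_E^2=a_E(E-\mu(x))$ with $a_E\ne0$ and a nonconstant periodic function $\mu$, see \cite{GH}. Choose $w$ with $\langle w\rangle=1$ and $\langle w\mu\rangle=t$. Then
\[
A_n=\mathrm{const}-\mu(x)\sum_Ea_E(c_Ea_E)^n(E-t)^n .
\]
For $n\ge2$ the three polynomials $(E-t)^n$ are linearly independent, so the sum is nonzero for some $t$.
\end{proof}

\begin{remark}
The range $s\ge1$ cannot be enlarged, because of a known nonuniqueness phenomenon \cite{AN}. Let $p_\pm=0$, and let $q_0\ge0$ be nonzero with compact support. Consider the two Darboux transforms $q_0-2(\log\phi_\pm(0,x))''$. One vanishes near $+\infty$ and behaves like $2x^{-2}$ at $-\infty$, and the other does the opposite. Both have all moments of order $s<1$ and no eigenvalues. Both have the coefficients $T$ and $-R_\pm$, where $T,R_\pm$ are those of $q_0$.
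\end{remark}

\appendix
\section{Transformation operators and kernel estimates}\label{sA}

We treat the sign ``$+$'' and omit it. Calligraphic letters denote integral operators, and $\mathcal F_a$ is the operator with kernel $F$ on $(a,\infty)$. By \eqref{class}, these operators are bounded on all $L^r(a,\infty)$, $1\le r\le\infty$. Constants may depend on $a$. We use freely that $p$ is uniformly locally integrable. The arguments adapt those of \cite[Ch.~3]{M} and \cite[App.~A]{BET}.

\begin{lemma}\label{A1}
Let $K\in\mathcal K_s$ and $v=-2\frac d{dx}K(x,x)$. If
\begin{equation}\label{pde}
\Box K=(p(x)+v(x)-p(y))K\quad\text{weakly in }\{y>x\},
\end{equation}
then \eqref{jost} solves the equation with potential $q=p+v$. Every $v\in L^1_s$ arises from exactly one such $K$.
\end{lemma}

\begin{proof}
Extend $K$ by zero to $y<x$. In the coordinates $\alpha,\beta$ one sees that $\Box K$ acquires the additional term $v(x)\delta(y-x)$. Test against $f(x)\psi(z,y)\chi(y/r)$, with $f\in C_c^\infty$ and a cutoff $\chi$, and let $r\to\infty$. This gives $(\mathcal K\psi)''=(q-z)\mathcal K\psi+v\psi$, which is the first claim. For $\la\in\inte\si$, the solution satisfying \eqref{close} is unique. So $K$ is unique by Lemma~\ref{bg}(iv).

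Given $v$, take $\omega=|v|$ and consider
\begin{align}\label{inteq}
K(x,y)={}&\frac12\int_\alpha^\infty D(x,y,t,t)v(t)\,dt\\
&+\int_\alpha^\infty\!\!\int_0^\beta D(x,y,x',y')v(x')K(x',y')\,d\beta'd\alpha',\notag
\end{align}
where $x'=\alpha'-\beta'$ and $y'=\alpha'+\beta'$. By induction, the $n$th term of the iteration is bounded by $CQ(\alpha)(CQ_1(x))^n/n!$. So there is a continuous solution with $K=O(Q(\alpha))$ for $x\ge a$. By Lemma~\ref{riem}, the function $K-\frac12\int_\alpha^\infty v$ is $C^1$ with gradient $O(Q(\alpha))$, and it vanishes on the diagonal. Applying $\pa_\alpha\pa_\beta$ to \eqref{inteq} gives \eqref{pde}.
\end{proof}

\begin{lemma}\label{A2}
For $K\in\mathcal K_s$, equation \eqref{GLM} has exactly one symmetric solution $F\in\mathcal K_s$. The equation is equivalent to the identities
\begin{equation}\label{fact}
(1+\mathcal K)(1+\mathcal F_a)(1+\mathcal K^*)=1\quad\text{on }L^2(a,\infty),\qquad a\in\R .
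\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{GLM} says that $(1+\mathcal K)(1+\mathcal F_a)-1$ has its kernel in $\{y<x\}$. The same is then true of the left side of \eqref{fact} minus $1$. This operator is symmetric, so it vanishes. The converse follows on multiplying \eqref{fact} by $(1+\mathcal K^*)^{-1}$.

Write $(1+\mathcal K)^{-1}=1+\mathcal J$. Then
\[
-J(x,y)-K(x,y)=\int_x^yK(x,t)J(t,y)\,dt=\int_x^yJ(x,t)K(t,y)\,dt .
\]
Gronwall's inequality gives $J=O(Q(\alpha))$. By \eqref{fact}, the required kernel is
\[
F(x,y)=J(x,y)+\int_y^\infty J(x,t)J(y,t)\,dt,\qquad y\ge x .
\]
Differentiate the first integral in $x$, the second in $y$, and the last in either variable. In each resulting integral, an undifferentiated factor is $O(Q(\alpha))$ and the other factor has bounded integral. Hence $J,F\in\mathcal K_s$.
\end{proof}

\begin{lemma}\label{A3}
Let $F\in\mathcal K_s$ be a symmetric weak solution of \eqref{wave}. Suppose that $1+\mathcal F_x$ is injective on $L^1(x,\infty)$ for all $x\ge a$. Then \eqref{GLM} has a unique solution with $K(x,\cdot)\in L^1$ for $x\ge a$, and it satisfies \eqref{class} and \eqref{pde} there.
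\end{lemma}

\begin{proof}
The operators $\mathcal F_x$ are compact and have norm $O(Q_1(x))$. After translation to $L^1(0,\infty)$ they are norm continuous in $x$. So the inverses of $1+\mathcal F_x$ are uniformly bounded, and so are the norms $\|K(x,\cdot)\|_1$. Equation \eqref{GLM} now gives the bounds on $K$ and $K_y$.

For $x'>x$, put $\Delta=K(x',\cdot)-K(x,\cdot)$. Then
\[
(1+\mathcal F_{x'})\Delta=F(x,\cdot)-F(x',\cdot)+\int_x^{x'}K(x,t)F(t,\cdot)\,dt .
\]
Hence $\|\Delta\|_1\le C(x'-x)$. Inserting this into the same equation shows that $K+F$ is locally Lipschitz with gradient $O(Q(\alpha))$. This proves \eqref{class}.

To prove \eqref{pde}, mollify $F$ symmetrically, averaging over larger values of both arguments. The resulting smooth kernels $F^\eps$ obey uniform bounds of type \eqref{class}, and all their derivatives are $O_\eps(Q(\alpha))$. Also $\|\mathcal F_x^\eps-\mathcal F_x\|=O(\eps)$. So the corresponding solutions $K^\eps$ exist for small $\eps$ and tend to $K$ locally uniformly. The functions $v^\eps=-2\frac d{dx}K^\eps(x,x)$ are bounded in $L^1_{\rm loc}$ and tend weakly to $v$.

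Apply $\Box$ to the equation for $K^\eps$ and integrate by parts twice. We find that $S^\eps=\Box K^\eps-v^\eps(x)K^\eps$ satisfies
\begin{equation}\label{S}
(1+\mathcal F_x^\eps)S^\eps(x,\cdot)=-\Box F^\eps(x,\cdot)-\int_x^\infty K^\eps(x,t)\,\Box F^\eps(t,\cdot)\,dt .
\end{equation}
On the strips $[n,n+1]\times[a,\infty)$, $n\ge a$, we have $\Box F^\eps\to(p(x)-p(y))F$ in $L^1$, with norms bounded uniformly in $n$. So the right side of \eqref{S} converges in $L^1(\{a\le x\le b,\ y\ge x\})$ for every $b$. Therefore $S^\eps$ converges to the solution of the limiting equation. By \eqref{GLM}, that solution is $(p(x)-p(y))K$. This gives \eqref{pde}.
\end{proof}

\begin{lemma}\label{A4}
Let $K,F\in\mathcal K_s$ satisfy \eqref{GLM}. For large $x$ we have $K(x,x)=\sum_{n\ge1}(-1)^nF^{[n]}(x)$, and for $n\ge2$,
\begin{equation}\label{der}
|F^{[n]}|\le C^nQQ_1^{n-1},\qquad
\Bigl|\frac d{dx}F^{[n]}\Bigr|\le nC^nQ\,(Q+Q_1)\,Q_1^{n-2}.
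\end{equation}
Consequently $\frac d{dx}K(x,x)\in L^1_s$ if and only if \emph{\textbf{IV}}$_s$\emph{\textbf{(b)}} holds.
\end{lemma}

\begin{proof}
The series is the Neumann series for \eqref{GLM}. Substitute $t_i=x+t_i'$ in $F^{[n]}$. Differentiation then gives $n$ terms, each with one differentiated factor. Bound one undifferentiated factor by $CQ(x)$. The remaining factors form at most two chains starting at $x$, which we integrate from their free ends. Each integration gives $CQ_1(x)$, or $C(Q+Q_1)(x)$ for the differentiated factor. This proves \eqref{der}.

The terms with $n>N$ thus contribute $O(Q^2+QQ_1^N)$ to the derivative. This lies in $L^1_s$ when $N(s-1)\ge1$, because $x^{s-1}Q$ is integrable while $xQ$ and $xQ_1^N$ are bounded.
\end{proof}

\section{Proof of Lemma~\ref{jl}(iii)}\label{sB}

For the zero background this is due to Guseinov and to Klaus \cite{K}; see also \cite{EGLT}. We use a Riccati equation. Omit the index ``$+$'', and put $v=q-p$, $\omega=|v|$ and $t=-1/(2g)$. Then $|t|\asymp|\kappa|\asymp|z-E|^{1/2}$.

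Write $\psi=C+tS$ and $\breve\psi=C-tS$. The solutions $C,S$ are holomorphic in $z$ at $E$, and $W(C,S)=1$. An index $0$ refers to $z=E$. By Lemma~\ref{bg}(ii), for $1\le x\le x_1:=1/|t|$,
\begin{equation}\label{CS}
|C|\le c,\qquad|S|\le cx,\qquad|C-C_0|\le c|t|x,\qquad|S-S_0|\le c|t|x^2 .
\end{equation}
Put $a=W(\phi,S)$ and $b=W(C,\phi)$. Then $\phi=aC+bS$, $a'=-vS\phi$ and $b'=vC\phi$. So $r=b/a$ satisfies
\[
r'=v(C+rS)^2 .
\]

At $z=E$ we have $b_0=O(Q)=o(1/x)$, and $a_0$ has a limit at infinity. This limit is $1$, by \eqref{close} and the almost periodicity of $C_0=e_E$. Hence $r_0=o(1/x)$.

For $z\ne E$, Lemma~\ref{bg}(ii) and \eqref{close} show that $\psi\phi$ and $\breve\psi\phi$ are uniformly bounded on $x\ge1$, and that
\[
b-ta=W(\psi,\phi)=-\int_x^\infty v\psi\phi,\qquad
b+ta=W(\breve\psi,\phi)=2t-\int_x^\infty v\breve\psi\phi .
\]
Since $Q(x_1)=o(t)$, the difference $d=r-r_0$ satisfies $d(x_1)=t(1+o(1))$ as $z\to E$. As long as $|d|\le2|t|$, estimates \eqref{CS} give
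\[
|d'|=|v|\,|C+rS+C_0+r_0S_0|\,|C-C_0+r_0(S-S_0)+dS|\le c'|t|\,x|v| .
\]
For a large fixed $x_0$, this bound therefore persists from $x_1$ down to $x_0$. Consequently
\[
\limsup_{z\to E}\Bigl|\frac{d(x_0)}t-1\Bigr|\le c'\int_{x_0}^\infty x|v|\,dx .
\]

Finally, $m(z,x)$ is a M\"obius function of $r(x_0)$ whose coefficients are holomorphic in $z$. By constancy of the Wronskian, its derivative at $z=E$, $r=r_0(x_0)$ is $a_0(x_0)^2/\phi(E,x)^2$. Thus
\[
m(z,x)-m(E,x)=\frac{a_0(x_0)^2}{\phi(E,x)^2}\,d(x_0)+O(t^2).
\]
Divide by $t$, let $z\to E$, and then let $x_0\to\infty$. \qed

\begin{thebibliography}{99}
\bibitem{AN} T. Aktosun and R. G. Newton, \emph{Non-uniqueness in the one-dimensional inverse scattering problem}, Inverse Problems \textbf{1} (1985), 291--300.
\bibitem{BET} A. Boutet de Monvel, I. Egorova and G. Teschl, \emph{Inverse scattering theory for one-dimensional Schr\"odinger operators with steplike finite-gap potentials}, J. Anal. Math. \textbf{106} (2008), 271--316.
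\bibitem{BES} B. M. Brown, M. S. P. Eastham and K. M. Schmidt, \emph{Periodic Differential Operators}, Birkh\"auser, 2013.
\bibitem{CG} S. Clark and F. Gesztesy, \emph{On Povzner--Wienholtz-type self-adjointness results for matrix-valued Sturm--Liouville operators}, Proc. Roy. Soc. Edinburgh A \textbf{133} (2003), 747--758.
\bibitem{CK} A. Cohen and T. Kappeler, \emph{Scattering and inverse scattering for steplike potentials in the Schr\"odinger equation}, Indiana Univ. Math. J. \textbf{34} (1985), 127--180.
\bibitem{EGLT} I. Egorova, Z. Gladka, T. L. Lange and G. Teschl, \emph{Inverse scattering theory for Schr\"odinger operators with steplike potentials}, Zh. Mat. Fiz. Anal. Geom. \textbf{11} (2015), 123--158.
\bibitem{EMT} I. Egorova, J. Michor and G. Teschl, \emph{Scattering theory with finite-gap backgrounds: transformation operators and characteristic properties of scattering data}, Math. Phys. Anal. Geom. \textbf{16} (2013), 111--136.
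\bibitem{ET} I. Egorova and G. Teschl, \emph{Reconstruction of the transmission coefficient for steplike finite-gap backgrounds}, arXiv:0809.3589.
\bibitem{F} N. E. Firsova, \emph{The direct and inverse scattering problems for the one-dimensional perturbed Hill operator}, Math. USSR-Sb. \textbf{58} (1987), 351--388.
\bibitem{Ga} J. B. Garnett, \emph{Bounded Analytic Functions}, Springer, 2007.
\bibitem{GH} F. Gesztesy and H. Holden, \emph{Soliton Equations and Their Algebro-Geometric Solutions I}, Cambridge Univ. Press, 2003.
\bibitem{G} K. Grunert, \emph{Scattering theory for Schr\"odinger operators on steplike, almost periodic infinite-gap backgrounds}, arXiv:1204.0890.
\bibitem{K} M. Klaus, \emph{Low-energy behaviour of the scattering matrix for the Schr\"odinger equation on the line}, Inverse Problems \textbf{4} (1988), 505--512.
\bibitem{M} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, 1986.
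\bibitem{MT} A. Mikikits-Leitner and G. Teschl, \emph{Trace formulas for Schr\"odinger operators in connection with scattering theory for finite-gap backgrounds}, arXiv:0902.3917.
\bibitem{T} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed., Amer. Math. Soc., 2014.
\end{thebibliography}
\end{document}
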